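# What $ab$ And $c$ Axis Zero Bias Conductance Can Tell About Gap Nodes In The Cuprates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how closely a fully gapped s-wave bilayer can imitate the NIS tunneling conductance of a d-wave bilayer at temperatures $T\ge T_0$. If the smallest gap is $\delta$ and one axis is measured, the least possible discrepancy is $\exp[-(A+o(1))T_0/\delta]$ as $\delta\to0$. We find $A$ in closed form, both for the zero bias conductance and for the full spectrum. At low $T_0$ the zero bias values are $\pi^3/2$ along $ab$ and about $44.3$ along $c$. If both axes are measured, the least discrepancy is of exact order $\delta^7$, and agreement with the two d-wave zero bias curves fixes the gap magnitude over the whole Fermi surface. These laws hold for any band splitting.

&nbsp;

The conductance of a normal metal–insulator–superconductor (NIS) junction is the quasiparticle density of states, smeared by temperature. A power law at low voltage or low temperature is commonly read as a sign of gap nodes. A small gap, however, can hide under the smearing.

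In the cuprates the question of s-wave or d-wave pairing was settled by phase sensitive experiments [1]. It returns with each new superconductor, including the bilayer nickelates [2]. A recent review notes that nodes are hard to tell from a full gap unless low enough temperatures are reached [3].

Sreeram and Sardar [4] studied this problem for a bilayer with the anisotropic s-wave gap of Chakravarty et al. [5]. They reported a $c$ axis zero bias conductance that keeps growing with temperature, and attributed it to band splitting. They also concluded from numerical curves that their s-wave state looks nodal at small nonzero temperatures. Later work supplies three further ingredients.

(1) Interlayer hopping vanishes on the zone diagonals. Xiang and Wheatley showed that this turns the linear d-wave law for the superfluid density into a $T^5$ law along $c$ [6].

(2) The $c$ axis response is therefore sensitive to the position of the nodes, as Xiang, Panagopoulos and Cooper pointed out [7].

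(3) Positivity of a spectral density gives rigorous bounds from noisy data. These are computed by convex optimization for each data set [8].

As far as we know, it has not been determined how large a gap can hide in conductance data of a given precision $\varepsilon$, or how this depends on the tunneling direction.

In this paper we answer both questions, optimizing over all gap functions. With one axis, the largest hidden gap is asymptotic to an explicit constant times $T_0/\ln(1/\varepsilon)$. At low $T_0$, as at any other, the constant is $2.86$ times larger along $c$ than along $ab$. With both axes the logarithm is replaced by the power $\varepsilon^{1/7}$. These two sharp laws, Results B and C below, are our main result. We first put the temperature dependence reported in [4] into exact form, as Result A.

We set $e=k_B=1$ and use the mean field bilayer hamiltonian

$$H=\sum_{k,\pm}\Big[(\epsilon_k\pm t_\perp(k)-E_F)\sum_s c^\dagger_{k\pm s}c_{k\pm s}+\big(\Delta_\pm(k)\,c^\dagger_{k\pm\uparrow}c^\dagger_{-k\pm\downarrow}+{\rm h.c.}\big)\Big].$$

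Let $\langle\cdot\rangle$ be the average over both Fermi sheets, weighted by the density of states. Let $\Delta(k)$ be the gap magnitude on these sheets. Put $\gamma(k)\propto|\cos k_x-\cos k_y|$, scaled to have maximum 1 on the Fermi surface. The d-wave gap has magnitude $d(k)=\Delta_0\gamma(k)$.

We assume that the distribution of $\gamma$ has a density on $(0,1)$ which is bounded below by a positive constant and has a finite limit at $0$. This holds for the usual hole barrels, which are analytic curves crossing the diagonals transversally. The band splitting enters only through this density.

The tunneling weights are

$$W_{ab}=1,\qquad W_c=\gamma^p/\langle\gamma^p\rangle ,$$

where $p=2\ell$ is a positive even integer. The value $p=4$ corresponds to $W_c\propto t_\perp^2$ with $t_\perp\propto\gamma^2$, and it is the value used for the numbers quoted above. The value $p=2$ is also in use [9]. For the $ab$ axis we put $p=0$.

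For a wide band, the golden rule conductance along axis $\alpha$, divided by its normal state value, is

$$G_\alpha(V,T)=\langle W_\alpha\,g_T(V,\Delta)\rangle,\qquad g_T(V,x)=\int_{|E|>x}\frac{|E|}{\sqrt{E^2-x^2}}\,\frac{dE}{4T\cosh^2[(E-V)/2T]}.\tag{1}$$

With $\omega_n=(2n+1)\pi T$, the thermal factor equals $-2T\sum_{n\ge0}\partial_\omega\{\omega/[\omega^2+(E-V)^2]\}$ at $\omega=\omega_n$. The Lorentzian average of the BCS density of states is ${\rm Re}\,(\omega+iV)/\sqrt{(\omega+iV)^2+x^2}$. Subtracting the normal state value gives the standard form

$$g_T(V,x)=1-\pi T\sum_{n\ge0}\sum_\pm\frac{x^2}{[(\omega_n\pm iV)^2+x^2]^{3/2}}.\tag{2}$$

We treat the gaps as independent of $T$. This also covers gaps that share a continuous decreasing factor $s(T)$ vanishing at $T_c$. Indeed $g_T(V,sx)=g_{T/s}(V/s,x)$, so the range $T_0\le T<T_c$ becomes $T\ge T_0/s(T_0)$.

*Zero bias conductance of the bilayer*

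**Result A.** Let $\Delta$ be bounded and not zero almost everywhere. For any band splitting:

(1) $G_\alpha(0,T)$ increases strictly with $T$, from $\langle W_\alpha\mathbf 1_{\Delta=0}\rangle$ to $1$.

(2) If $\Delta$ is a nondecreasing function of $\gamma$, then $G_c(0,T)/G_{ab}(0,T)$ is nondecreasing in $T$ and at most $1$.

To prove this, write $g_T(0,x)=Y(x/T)$, where

$$Y(x)=\tfrac14\int_{-\infty}^{\infty}{\rm sech}^2\big(\tfrac12\sqrt{\xi^2+x^2}\big)\,d\xi$$

is the Yosida function. It decreases strictly from 1 to 0, which gives the familiar statement (1).

The integrand is log-concave in $(\xi,x)$. A marginal of a log-concave function is log-concave [10], so $a(x)=-xY'(x)/Y(x)$ is nondecreasing for $x\ge0$. Now $T\partial_T\ln G_\alpha$ is the mean of $a(\Delta/T)$ under the weight $W_\alpha Y(\Delta/T)$. Both $a(\Delta/T)$ and $W_c$ are nondecreasing in $\gamma$, so they are nonnegatively correlated under the weight $Y(\Delta/T)$. Hence $\partial_T\ln G_c\ge\partial_T\ln G_{ab}$. The ratio tends to 1 at large $T$, and (2) follows.

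Thus the relative growth of the $c$ axis conductance is at least that of the $ab$ conductance at every temperature. This is the part of the finding of [4] that survives.

That paper also obtains a current at $V=0$, and a conductance at $T=0$ in a gapped state, from a difference $2t_\perp$ between the chemical potentials of the two bands. In equilibrium the bands have different Fermi momenta but a single chemical potential. Every quasiparticle channel, including the interband one, then carries the factor $f(E-V)-f(E)$, with $f$ the Fermi function. Neither effect can therefore arise from the splitting.

*Inversion of the NIS conductance*

We consider two data sets $D$.

- The zero bias set $Z$ consists of $V=0$ and all $T\ge T_0$.
- The full set $F$ consists of all real $V$ and all $T\ge T_0$.

Fix any cutoff $M\ge\Delta_0$. For a measurable gap function $0\le\Delta\le M$ define

$$e^D_\alpha[\Delta]=\sup_{(V,T)\in D}\big|G_\alpha[\Delta]-G_\alpha[d]\big|.$$

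Below, $C$ denotes positive constants that may change from line to line. They may depend on the band structure, on $p,T_0,\Delta_0,M$, and on auxiliary parameters. They never depend on $\Delta,\delta,V,T$ or a polynomial degree.

To the two data sets we attach the domains

$$\Omega_Z=\mathbb C\setminus\{iv:\ v\in\mathbb R,\ |v|\ge\pi T_0\},\qquad\Omega_F=\{z:\ |{\rm Im}\,z|<\pi T_0\}.$$

**Lemma 1.** For $(V,T)\in D$, the function $g_T(V,\cdot)$ extends to an even analytic function on $\Omega_D$. It is bounded on each compact subset, uniformly in $(V,T)\in D$.

*Proof.* For $Z$, the quantity $\omega_n^2+z^2$ avoids $(-\infty,0]$, and its modulus is at least $\omega_n^2/C$ on a compact set. For $F$, factor the bracket in (2) as $(\omega_n\pm iV+iz)(\omega_n\pm iV-iz)$. Each factor has real part at least $\omega_n/C$. In both cases the series is bounded by $CT\sum_n\omega_n^{-3}\le C/T_0^2$. ∎

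For a given axis, define a signed measure $\sigma$ on $[0,M]$ and its transform $Q$ by

$$\int h\,d\sigma=\langle W_\alpha[h(\Delta)-h(d)]\rangle,\qquad Q(\omega)=\int\frac{\omega\,d\sigma(x)}{\sqrt{\omega^2+x^2}}\quad({\rm Re}\,\omega>0).$$

The measure has total mass zero and total variation at most 2. So $Q=O(\omega^{-2})$ and $Q'=O(\omega^{-3})$ at infinity. By (2), the conductance difference $\mathcal G=G_\alpha[\Delta]-G_\alpha[d]$ is

$$\mathcal G(V,T)=-2\pi T\,{\rm Re}\sum_{n\ge0}Q'(\omega_n+iV).\tag{3}$$

**Lemma 2.** Let $\varepsilon=e^D_\alpha[\Delta]$. Then $|Q(\omega)|\le C\varepsilon$ for all real $\omega\ge\pi T_0$. If $D=F$, then also $|{\rm Re}\,Q(\omega)|\le\varepsilon$ whenever ${\rm Re}\,\omega\ge\pi T_0$.

*Proof.* For $Z$ we use Möbius inversion, which Chen applied to other inverse problems in physics [11]. Equation (3) reads

$$\sum_{n\ \rm odd}Q'(n\omega)=-\frac{\mathcal G(0,\omega/\pi)}{2\omega}.$$

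With $\mu$ the Möbius function, its inverse is

$$Q'(\omega)=-\sum_{n\ \rm odd}\frac{\mu(n)}{2n\omega}\,\mathcal G(0,n\omega/\pi).$$

All sums converge absolutely, since $\mathcal G(0,T)=O(T^{-2})$. Integrating from $\omega$ to infinity gives

$$Q(\omega)=\frac12\int_1^\infty m(u)\,\mathcal G(0,u\omega/\pi)\,\frac{du}{u},\qquad m(u)=\sum_{n\le u,\ n\ \rm odd}\frac{\mu(n)}{n}.\tag{4}$$

The prime number theorem with its classical error term gives $m_0(u):=\sum_{n\le u}\mu(n)/n=O(\ln^{-2}u)$ [12]. The same bound holds for $m(u)=\sum_{i\ge0}2^{-i}m_0(u/2^i)$. Hence $\int_1^\infty|m(u)|\,du/u$ is finite, and (4) gives the first claim for $Z$.

For $F$, put $U(\omega)=2\pi T_0\sum_{n\ge0}Q'(\omega+2\pi T_0n)$. This function is analytic and bounded for ${\rm Re}\,\omega\ge\pi T_0$. By (3), $|{\rm Re}\,U|\le\varepsilon$ on the boundary line, and so in the whole half plane by the maximum principle. Integrating the series along a horizontal segment gives the telescoping identity

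$$Q(\omega)=-\frac1{2\pi T_0}\int_\omega^{\omega+2\pi T_0}U(\omega')\,d\omega' .$$

Both claims for $F$ follow, since $Q$ is real on the real axis. Only the spectrum at $T_0$ was used. ∎

*Tunneling along one axis*

Let $\varepsilon^D_\alpha(\delta)$ be the infimum of $e^D_\alpha[\Delta]$ over all gap functions with $\delta\le\Delta\le M$. Let $j$ be the first positive zero of the Bessel function $J_\nu$, where $\nu=(p-1)/2$. Let $K(\kappa)$ be the complete elliptic integral of modulus $\kappa$, and $K'(\kappa)=K(\sqrt{1-\kappa^2})$.

**Result B.** For either axis and either data set,

$$\lim_{\delta\to0}\ \delta\,\ln\frac1{\varepsilon^D_\alpha(\delta)}=2j\Lambda_D ,\tag{5}$$

where

$$\Lambda_Z=\pi T_0\,\kappa K'(\kappa),\qquad\kappa=\frac{\Delta_0}{\sqrt{\Delta_0^2+\pi^2T_0^2}},$$

$$\Lambda_F=2T_0\,\kappa K'(\kappa),\qquad\kappa=\tanh\frac{\Delta_0}{2T_0}.$$

The rate is attained by s-wave gaps that are nondecreasing functions of $\gamma$.

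For $T_0\ll\Delta_0$ we have $\kappa K'\to\pi/2$, and the constant $A=2j\Lambda_D/T_0$ takes these values.

| Axis | $j$ | Zero bias | Full spectrum |
|---|---|---|---|
| $ab$ | $\pi/2$ | $\pi^3/2\approx15.5$ | $\pi^2\approx9.87$ |
| $c$, $p=2$ | $\pi$ | $\pi^3\approx31.0$ | $2\pi^2\approx19.7$ |
| $c$, $p=4$ | $4.493$ | $44.3$ | $28.2$ |

Three features follow from (5).

(1) Since $\varepsilon^D_\alpha$ is nondecreasing in $\delta$, the largest gap compatible with precision $\varepsilon$ is $(2j\Lambda_D+o(1))/\ln(1/\varepsilon)$.

(2) The axis enters only through $j$. The band splitting and the cutoff $M$ do not enter at all.

(3) The imitation for $F$ holds at all voltages at once. It reproduces the low voltage law and every peak of the d-wave spectrum.

Our proof combines two known ideas. One is the transplanting of Gauss quadrature by a conformal map, due to Hale and Trefethen [13]. The other is the pairing of a quadrature rule with a test function that changes sign once. This is used in Logan's extremal problem, where Bessel zeros also appear [14].

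We begin with the map. Put

$$u_Z(z)=\frac z{\sqrt{z^2+\pi^2T_0^2}},\qquad u_F(z)=\tanh\frac z{2T_0}.$$

Each maps its domain conformally onto the plane cut along $(-\infty,-1]$ and $[1,\infty)$, and $u_D(\Delta_0)=\kappa$. Define $y(z)$ by

$$u_D(z)=\kappa\,{\rm sn}(\zeta,\kappa),\qquad y=\sin\frac{\pi\zeta}{2K},\qquad|{\rm Re}\,\zeta|\le K,\quad|{\rm Im}\,\zeta|<K'.$$

This is Schwarz's classical map. It takes $\Omega_D$ conformally onto the interior of the ellipse $\mathcal E_R$ with foci $\pm1$ and semiaxis sum $R=e^{\pi K'/2K}$. It is odd and increasing on the real line, with $y(\Delta_0)=1$. Since $y'(0)=\pi u_D'(0)/(2K\kappa)$,

$$\frac{\ln R}{y'(0)}=\frac{\kappa K'}{u_D'(0)}=\Lambda_D.\tag{6}$$

Let $\lambda$ be the distribution of $t=y(d)^2$ under the weight $W_\alpha$. By our assumption on $\gamma$, $d\lambda=t^\nu h(t)\,dt$ on $(0,1)$, where $\inf h>0$ and $h$ has a finite limit at $0$. The smallest node of the $n$ point Gauss rule for $\lambda$ is

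$$\tau_n=\min_{\deg P<n}\frac{\int tP^2\,d\lambda}{\int P^2\,d\lambda}.\tag{7}$$

**Lemma 3.** $4n^2\tau_n\to j^2$.

Statements of this type are known for orthogonal polynomials [15]. We give a direct proof for our weights.

*Proof.* We use two facts about Jacobi polynomials [16]. First, for the weight $t^\nu(1-t)^\beta$ with fixed $\beta\ge0$, the smallest node $\tau_n^{(\beta)}$ satisfies $4n^2\tau_n^{(\beta)}\to j^2$. Second, orthonormal Jacobi polynomials grow at most as a power of their degree, so

$$\max_{[0,1]}P^2\le Cn^C\int_0^1P^2\,t^\nu dt\qquad(\deg P<n).\tag{8}$$

Rescale $\lambda$ so that $h(0)=1$, which leaves (7) unchanged. Given $\eta\in(0,1)$, choose $b\in(0,1)$ with $|h-1|\le\eta$ on $(0,b]$.

For the upper bound put $r=\lfloor\sqrt n\rfloor$. Let $P_0$ be the normalized minimizer of degree less than $n-r$ for the weight $t^\nu$, and put $P=(1-t)^rP_0$. Splitting the integral at $b$ and using (8),

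$$\int tP^2d\lambda\le(1+\eta)\,\tau^{(0)}_{n-r}+Cn^C(1-b)^{2r}.$$

Restricting to $t\le1/n$ and using Markov's inequality,

$$\int P^2d\lambda\ge(1-\eta)(1-1/n)^{2r}\big(1-n\tau^{(0)}_{n-r}\big).$$

Hence $\limsup4n^2\tau_n\le j^2(1+\eta)/(1-\eta)$.

For the lower bound choose $\beta$ so large that $(1-\eta)(1-t)^\beta\le h(t)$ on $(0,1)$. Let $P$ be the normalized minimizer in (7). Since $\tau_n\to0$, the probability measures $P^2d\lambda$ concentrate at $0$. The function $(1-t)^\beta/h$ is bounded and tends to 1 there, so $\int P^2t^\nu(1-t)^\beta dt\to1$. Also $\int tP^2t^\nu(1-t)^\beta dt\le\tau_n/(1-\eta)$. Therefore $\liminf4n^2\tau_n\ge(1-\eta)j^2$. Let $\eta\to0$. ∎

We now construct the imitation. Take the largest $n$ with $\tau_n\ge y(\delta)^2$. By Lemma 3, $n\sim j/(2y'(0)\delta)$. Let $t_i$ and $w_i$ be the nodes and weights of the Gauss rule. The weights are positive and sum to 1.

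Cut the range of $\gamma$ into consecutive intervals of $W_\alpha$-weight $w_1,\dots,w_n$. On the $i$th interval set $\Delta=y^{-1}(\sqrt{t_i})$. This gap has s-wave symmetry and lies in $[\delta,\Delta_0]$. Its steps can be rounded off with an arbitrarily small change in $G_\alpha$.

Fix $1<R'<R$. By Lemma 1, $g_T(V,\cdot)$ is an even function of $y$, analytic and uniformly bounded inside $\mathcal E_{R'}$. By Bernstein's theorem its Chebyshev coefficient of order $m$ is at most $CR'^{-m}$ [17]. So on $[0,1]$ it is within $CR'^{-4n}$ of a polynomial of degree $2n-1$ in $t=y^2$. The Gauss rule integrates that polynomial exactly. Hence $e^D_\alpha[\Delta]\le CR'^{-4n}$. Letting $\delta\to0$ and then $R'\to R$, and using (6),

$$\liminf_{\delta\to0}\ \delta\ln(1/\varepsilon^D_\alpha)\ge2j\Lambda_D.\tag{9}$$

It remains to show that no gap function does better. Take any $\delta\le\Delta\le M$ and put $\varepsilon=e^D_\alpha[\Delta]$. We may assume $\varepsilon<1/2$. Fix $\eta\in(0,1)$, and define

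$$q(r)=\int\frac{d\sigma(x)}{\sqrt{1+r^2x^2}},\qquad S(r)=\int\frac{d\sigma(x)}{1+r^2x^2}.$$

Both functions are even and analytic in the plane cut along $\pm i[1/M,\infty)$, and uniformly bounded on its compact subsets. For ${\rm Re}\,r>0$ we have $q(r)=Q(1/r)$. The elementary integral

$$\int_0^1\frac{v\,dv}{\sqrt{1-v^2}\sqrt{1+v^2s^2}}=\frac{\arctan s}s$$

gives

$$S(r)=\frac d{dr}\left[r\int_0^1q(vr)\,\frac{v\,dv}{\sqrt{1-v^2}}\right].\tag{10}$$

Let $X$ consist of $0$ and all $r$ with $i/r\notin\Omega_D$, and put $r_0=1/(\pi T_0)$. For $Z$, the set $X$ is the segment $[-r_0,r_0]$. For $F$, it is the union of the two discs $|r\pm r_0/2|\le r_0/2$. In both cases $X$ is compact, star shaped about $0$, and disjoint from the cuts.

We claim that $|q|\le C\varepsilon\ln(1/\varepsilon)$ on $X$. For $Z$ this follows at once from Lemma 2. For $F$, Lemma 2 gives $|{\rm Re}\,q|\le\varepsilon$ on each disc. The gradient estimate for harmonic functions then gives $|q'|\le\min(C,2\varepsilon/s)$ at distance $s$ from the rim. Since $q$ is real at the centre, integration along a radius proves the claim.

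Now apply the two constants theorem [18] in a fixed simply connected neighbourhood of $X$, on which $|q|\le C$. It bounds $\ln|q|$ by the mean of the two logarithmic bounds, weighted by harmonic measure. The harmonic measure of $X$ tends to 1 at $X$, because $X$ is a nondegenerate continuum. So there is $b>0$, depending on $\eta$ but not on $\Delta$, such that $|q|\le C\varepsilon^{1-\eta}$ within distance $2b$ of $X$.

This neighbourhood is also star shaped. By (10) and Cauchy's estimate, $|S|\le C\varepsilon^{1-\eta}$ within distance $b$ of $X$.

The points $z$ for which $i/z$ is at distance at least $b$ from $X$, together with $z=0$, form a compact subset of $\Omega_D$. Choose $R'<R$ so that the contour $\Gamma=y^{-1}(\mathcal E_{R'})$ encloses this set and $[-M,M]$. For any even $\Phi$ analytic in $\Omega_D$, Cauchy's formula gives

$$\Big|\int\Phi\,d\sigma\Big|=\Big|\frac1{2\pi i}\oint_\Gamma\Phi(z)\,S(i/z)\,\frac{dz}z\Big|\le C\varepsilon^{1-\eta}\max_\Gamma|\Phi|.\tag{11}$$

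Take the smallest $n$ with $\tau_n\le(1-\eta)y(\delta)^2$, so that $n\sim j/(2y'(0)\delta\sqrt{1-\eta})$. With $P$ the normalized minimizer in (7), put

$$\Phi(z)=\big[y(\delta)^2-y(z)^2\big]\,P\big(y(z)^2\big)^2.$$

Since $\Delta\ge\delta$, we have $\Phi(\Delta)\le0$ everywhere. On the other hand,

$$\langle W_\alpha\Phi(d)\rangle=y(\delta)^2-\tau_n\ge\eta\,y(\delta)^2.$$

So the left side of (11) is at least $\eta\,y(\delta)^2$.

The function $\Phi$ is a polynomial in $y$ of degree less than $4n$. By (8) it is bounded by $Cn^C$ on $[-1,1]$. Bernstein's growth inequality then bounds it by $Cn^CR^{4n}$ inside $\mathcal E_R$. Thus

$$\eta\,y(\delta)^2\le Cn^CR^{4n}\,\varepsilon^{1-\eta}.$$

Taking logarithms gives $\limsup\delta\ln(1/\varepsilon^D_\alpha)\le2j\Lambda_D(1-\eta)^{-3/2}$. Letting $\eta\to0$ and combining with (9) proves Result B.

*Tunneling along both axes*

The two axes need different imitations, since their Gauss rules differ. We now show that no single gap function can serve both with exponential accuracy. Put $e^D[\Delta]=\max(e^D_{ab}[\Delta],e^D_c[\Delta])$, and let $\varepsilon^D(\delta)$ be its infimum over $\delta\le\Delta\le M$.

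**Result C.** For either data set and every gap function $0\le\Delta\le M$,

$$\big\langle(\Delta^2-d^2)^2\,(\Delta^2+d^2)^{\ell-1}\big\rangle\le C\,e^D[\Delta].\tag{12}$$

Moreover, for all sufficiently small $\delta$,

$$C^{-1}\delta^{p+3}\le\varepsilon^D(\delta)\le C\,\delta^{p+3}.\tag{13}$$

This has two consequences.

(1) Agreement with both d-wave zero bias curves forces $\Delta(k)=d(k)$ almost everywhere on both sheets. No form of the gap is assumed in advance. One axis can at best fix the distribution of gap values.

(2) For $p=4$, the largest hidden gap is of order $\varepsilon^{1/7}$. Recording the full spectra does not improve this exponent.

The reason is that $d$ and $W_c$ increase together, so the d-wave state saturates a rearrangement inequality. We measure the deficit with a pair of dual functions, as in optimal transport [19].

Fix a smooth $\chi\ge0$, not identically zero, with compact support in $(\pi^2T_0^2,\infty)$. Define

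$$\varphi(x)=\int\frac{\chi(u)\,du}{(u+x^2)^{\ell+1/2}},\qquad\psi(x)=-\int_x^\infty v^p\varphi'(v)\,dv .$$

Then $\psi'=x^p\varphi'$, and $-\varphi'(x)\ge x/C$ on $[0,M]$. Expanding $v^{2\ell}=[(u+v^2)-u]^\ell$ and integrating over $v$ gives

$$\psi(x)=\sum_{i=0}^\ell\binom\ell i\frac{\ell+1/2}{i+1/2}\int\frac{(-u)^i\,\chi(u)\,du}{(u+x^2)^{i+1/2}}.$$

After integration by parts in $u$, each of $\varphi$ and $\psi$ has the form $\int\tilde\chi(u)(u+x^2)^{-1/2}du$, with $\tilde\chi$ smooth and supported in the support of $\chi$. The integral of such a function against $\sigma$ is $\int\tilde\chi(u)\,u^{-1/2}Q(\sqrt u)\,du$. Writing $\sigma_{ab}$ and $\sigma_c$ for the measures of the two axes, Lemma 2 gives

$$\Big|\int\varphi\,d\sigma_c\Big|+\Big|\int\psi\,d\sigma_{ab}\Big|\le C\,e^D[\Delta].\tag{14}$$

Now put

$$B(x,d)=d^p[\varphi(x)-\varphi(d)]-[\psi(x)-\psi(d)]=\int_d^x(v^p-d^p)\,|\varphi'(v)|\,dv .$$

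This is nonnegative whether $x$ is above or below $d$. Using $|\varphi'(v)|\ge v/C$ and substituting $w=v^2$,

$$B(x,d)\ge\frac1C\int_{d^2}^{x^2}(w^\ell-d^{2\ell})\,dw\ge\frac1C\,(x^2-d^2)^2(x^2+d^2)^{\ell-1}.$$

The last step uses $|w^\ell-d^{2\ell}|\ge|w-d^2|\max(w,d^2)^{\ell-1}$ on the half of the interval nearest $x^2$.

Since $d^p=\langle d^p\rangle W_c$,

$$\langle B(\Delta,d)\rangle=\langle d^p\rangle\int\varphi\,d\sigma_c-\int\psi\,d\sigma_{ab}.$$

Together with (14), this proves (12).

Suppose now that $\Delta\ge\delta$. The arcs on which $d\le\delta/2$ have weight at least $\delta/C$. On them the integrand in (12) is at least $\delta^{p+2}/C$. This proves the lower bound in (13).

For the upper bound we change $d$ only on the arcs $N=\{d\le L\delta\}$, with $L\ge1$ a constant. As $\delta\to0$, the distribution of $(d/L\delta)^2$ on $N$ tends to that of the square of a uniform variable on $[0,1]$. Gauss nodes depend continuously on finitely many moments. So the nodes $t_i$ of the $(\ell+1)$ point rule for this distribution tend to positive limits that do not depend on $L$.

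Choose $L$ so that $L\sqrt{t_i}\ge1$ for all $i$ and all small $\delta$. On $N$ let $\Delta$ take the values $L\delta\sqrt{t_i}$ with the Gauss weights, and elsewhere let $\Delta=d$. Then $\delta\le\Delta\le\Delta_0$.

By Lemma 1, $g_T(V,x)$ has a power series in $x^2$ near $0$, with bounds uniform over $F$. The rule is exact through order $x^{4\ell+2}$, and $N$ has weight $O(\delta)$. Hence $e^F_{ab}=O(\delta^{2p+5})$.

On $N$ we also have $W_c=O(\delta^p)$ and $g_T(V,\Delta)-g_T(V,d)=O(\delta^2)$. Hence $e^F_c=O(\delta^{p+3})$. Since $Z\subset F$, this completes the proof of Result C.

We end with the scope of these results. The zero bias conductance is an average of the Yosida function. The statements for $Z$ therefore apply to any other quantity of the form $\langle W_\alpha Y(\Delta/T)\rangle$, such as the clean limit normal fluid density when its velocity weights have this form. In that setting, (12) and (13) make the observation of [7] quantitative.

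The laws (5) and (13) are asymptotic as $\delta\to0$. We have not determined the prefactor in (5) or the best constants in (13). The zero bias results assume a common temperature factor for the two gaps. The lower bounds for full spectra use only the temperature $T_0$ and do not need this assumption.

Result C needs the $c$ axis weight to be known. If the true normalized weight is $W$, then (12) holds with $\langle|W-W_c|\rangle$ added to the measured discrepancy, because $0\le Y\le1$.

Finally, as in [4], we have used bulk densities of states. Impurity broadening and the surface Andreev states of a sign changing gap [20] lie outside (1). So do SIS junctions, whose gap edge features are not smoothed by the Fermi function of a normal electrode.
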